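\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\e}{\mathbf e}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sK}{\mathsf K}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/}}{\medskip}

\title[The off-diagonal Bergman kernel]
{A short derivation of the off-diagonal Bergman kernel expansion on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
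We give a short proof of the theorems of Lu and Shiffman on the scaled off-diagonal expansion of the Bergman kernel for powers of a positive line bundle: the formulas for $b_1,\dots,b_4$, and the homogeneity and degree of every $b_r$. These results, and the existence of the expansion, all follow from one linear equation for a formal series of polynomials. Apart from H\"ormander's $L^2$ estimate the proof uses only calculus. In particular, it assumes nothing about the expansion on the diagonal.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the Bergman kernel $\Pi_N$ of the $N$-th power of a positive line bundle $L$ over a compact K\"ahler manifold $M$ of dimension $m$. On the diagonal, its leading behavior was found by Tian \cite{Ti}, and its full expansion by Catlin \cite{Ca} and Zelditch \cite{Z}, who started from the parametrix of \cite{BS}. Lu \cite{Lu} used peak sections to compute the first three coefficients and to show that all of them are homogeneous polynomials in the curvature and its covariant derivatives. Other proofs of the expansion appear in \cite{BBS,DLM,HKSX,Ho,LL,MM}, and other ways of finding the coefficients in \cite{Ch,DK,En,Lo,Xu}.

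At distance $N^{-1/2}$ from the diagonal, Shiffman and Zelditch \cite{SZ} proved that
\[
N^{-m}\,\Pi_N\Big(\frac u{\sqrt N},\frac v{\sqrt N}\Big)\sim
\frac1{\pi^m}\,e^{u\cdot\bar v-\frac12(|u|^2+|v|^2)}
\big(1+N^{-1/2}b_1+N^{-1}b_2+\cdots\big),
\]
an expansion that is basic to the study of random zeros (see, e.g., \cite{SZ2}). Working in K-coordinates, Lu and Shiffman \cite{LS} computed $b_1,\dots,b_4$ and determined the weight and the degree of each $b_r$. Their argument transfers information from the diagonal by Taylor's formula. It rests on \cite{SZ} for the expansion and on \cite{Lu} for the diagonal coefficients and their homogeneity. Ma and Marinescu \cite{MM2} treat $b_1$ and $b_2$ in another gauge.

Here we prove the theorems of \cite{LS} (Theorems \ref{homog} and \ref{main} below) without either input. After rescaling, the $L^2$ weight is a Gaussian times a series $W=1+O(1/N)$, and the kernel is $e^{z\cdot\bar v}$ times a series $c(z,\bar v)$. The two series are related by
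\begin{equation}\label{master}
e^{\Delta}(c\,W)\big|_{\bar z=\bar v}=1,\qquad \Delta=\sum_j\pa_j\dbar_j .
\end{equation}
One integration by parts and H\"ormander's estimate show that the formal solution of \eqref{master} is the expansion of the kernel. Weights and degrees can be read off from the equation. Solving it for $\log c$ gives $b_2$ and $b_3$ at once and $b_4$ after one use of the Leibniz rule, so Lu's first two coefficients come out as a by-product.

The closest earlier work is that of Hezari, Kelleher, Seto and Xu \cite{HKSX}. The plan of perturbing the Bargmann--Fock kernel on a slowly growing ball is taken from there. They prove the expansion, with the parity and the bound $2r$ for the degree, and compute it through order $N^{-1}$. The passage from a local to the global kernel follows Berman, Berndtsson and Sj\"ostrand \cite{BBS}, and Lemma \ref{div} is the flat, polynomial case of their criterion for negligible amplitudes \cite[\S2.1]{BBS}. The operator $e^\Delta$ is Berezin's passage from anti-Wick to Wick symbols \cite{Be}; see \cite{CLL} for a formal Toeplitz calculus with perturbed Gaussian weights.

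The simplification comes from applying the criterion of \cite{BBS} after rescaling, where everything is a polynomial. The almost holomorphic extensions and the change of phase of \cite{BBS} are then not needed. Nor are the combinatorial construction of the coefficients and the repeated integration by parts of \cite{HKSX}. The same equation also does the work that \cite{Lu} does in \cite{LS}.

\section{Statement of results}

Let $(L,h)\to M$ be a positive line bundle. We give $M$ the K\"ahler form $\omega=\frac i2\Theta_h$ and the volume form $\omega^m/m!$. Fix $z_0\in M$, coordinates $z=(z_1,\dots,z_m)$ centered at $z_0$, and a local frame $\e_L$, and put $\phi=-\log\|\e_L\|_h^2$. If the sections $f_j\e_L^N$ form an orthonormal basis of $H^0(M,L^N)$, we set $B_N(z,w)=\sum f_j(z)\overline{f_j(w)}$ and
\begin{equation}\label{Pi}
\Pi_N(z,\theta_1;w,\theta_2)=e^{iN(\theta_1-\theta_2)}\,e^{-\frac N2\phi(z)-\frac N2\phi(w)}\,B_N(z,w).
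\end{equation}
This is the Szeg\H o kernel of level $N$ on the unit circle bundle of $L^*$, when the point $e^{i\theta-\phi(z)/2}\e_L^*(z)$ is given the coordinates $(z,\theta)$. Its Bargmann--Fock model is
\[
\Pi_{BF}(u,\theta_1;v,\theta_2)=\pi^{-m}e^{i(\theta_1-\theta_2)+u\cdot\bar v-\frac12(|u|^2+|v|^2)}.
\]

We use the following normalization, which goes back to Bochner \cite{Bo}.

\begin{definition}\label{Kdef}
Let $3\le n<\infty$. Holomorphic coordinates $z$ and a holomorphic frame $\e_L$ are K-coordinates with a K-frame of order $n$ if the Taylor series of $\phi$ has the form
\[
\phi\sim|z|^2+\psi_4+\psi_5+\cdots,\qquad \psi_d(z,\bar z)\ \text{homogeneous of degree } d,
\]
and for $d\le n$ only monomials $z^J\bar z^K$ with $|J|,|K|\ge2$ occur in $\psi_d$. For $n=\infty$ we impose this for all $d$, but allow $z$ and $\e_L$ to be merely smooth, with $\dbar z_j$ and $\dbar\e_L$ vanishing to infinite order at $z_0$.
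\end{definition}

For short, we call $(z,\e_L)$ a \emph{K-system of order $n$}. In holomorphic coordinates $g_{i\bar j}=\pa_i\dbar_j\phi$, and our conventions, with summation over repeated indices, are
\begin{equation}\label{curv}
\begin{gathered}
R_{i\bar jk\bar l}=-\pa_k\dbar_l g_{i\bar j}+g^{p\bar q}\,\pa_kg_{i\bar q}\,\dbar_lg_{p\bar j},\qquad
\Gamma_{ik}^p=g^{p\bar q}\pa_kg_{i\bar q},\\
\Ric_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\pa_i\dbar_j\log\det g,\qquad
\rho=g^{i\bar j}\Ric_{i\bar j}.
\end{gathered}
\end{equation}
Indices after a comma denote covariant derivatives. At $z_0$ we have $|R|^2=\sum|R_{i\bar jk\bar l}|^2$, $|\Ric|^2=\sum|\Ric_{i\bar j}|^2$ and $\Delta\rho=\sum\pa_j\dbar_j\rho$.

The coefficients $b_r$ are defined by the next theorem. It is a case of \cite[Theorem 3.1]{SZ}, but we shall prove it along with the rest.

\begin{theorem}\label{near}
In a K-system of any order there are polynomials $b_r$ in $u,\bar u,v,\bar v$ such that, for every $k\ge1$,
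\begin{multline*}
N^{-m}\,\Pi_N\Big(\frac u{\sqrt N},\frac{\theta_1}N;\frac v{\sqrt N},\frac{\theta_2}N\Big)\\
=\Pi_{BF}(u,\theta_1;v,\theta_2)\Big[1+\sum_{r=1}^kN^{-r/2}b_r(u,v)+N^{-(k+1)/2}E_{Nk}(u,v)\Big],
\end{multline*}
where $E_{Nk}$ and each of its derivatives are bounded as $N\to\infty$, uniformly on bounded sets.
\end{theorem}

As in \cite{Lu}, a component of a $p$-th covariant derivative of $R$, $\Ric$ or $\rho$ has \emph{weight} $1+p/2$. The variables $u,\bar u,v,\bar v$ have weight $0$, and weights add under multiplication. The first of the two theorems of Lu and Shiffman describes all the coefficients.

\begin{theorem}[\cite{LS}]\label{homog}
In a K-system of order $n$, let $2\le r\le n-2$. Then $b_r$ is a universal polynomial over $\Q$ in $u,\bar u,v,\bar v$ and the components at $z_0$ of the curvature and its covariant derivatives, and each of its monomials has weight $r/2$. In the variables $u,\bar u,v,\bar v$, this polynomial is even of degree $2r$ when $r$ is even, and odd of degree $2r-1$ when $r$ is odd.
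\end{theorem}

\begin{rem}
The degrees are those of the universal polynomial. At a particular point of a particular manifold they can drop.
\end{rem}

The only result on Bergman spaces that we quote is H\"ormander's estimate (\cite{Hor}, \cite[Chapter VIII]{De}), in the following form. Let $P_N$ be the orthogonal projection onto $H^0(M,L^N)$. There is a constant $C$ such that, for all large $N$ and all smooth sections $\sigma$ of $L^N$,
\begin{equation}\label{horm}
\|\sigma-P_N\sigma\|\le C\,\|\dbar\sigma\|.
\end{equation}

\section{Computation of the coefficients}

To state the second theorem, we form the following polynomials from the curvature at $z_0$:
\begin{align*}
\sS(u,\bar v)&=-R_{i\bar jk\bar l}\,u_iu_k\bar v_j\bar v_l,\\
\sL(u,\bar v)&=-\big(R_{i\bar jk\bar l,s}\,u_s+R_{i\bar jk\bar l,\bar s}\,\bar v_s\big)\,u_iu_k\bar v_j\bar v_l,\\
\sK_1(u,\bar v)&=\big(-R_{i\bar jk\bar l,s\bar t}+R_{p\bar jk\bar l}R_{i\bar ps\bar t}+R_{i\bar jp\bar l}R_{k\bar ps\bar t}+R_{i\bar pk\bar t}R_{p\bar js\bar l}\big)\,u_iu_ku_s\bar v_j\bar v_l\bar v_t,\\
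\sK_2(u,\bar v)&=-\big(R_{i\bar jk\bar l,st}\,u_su_t+R_{i\bar jk\bar l,\bar s\bar t}\,\bar v_s\bar v_t\big)\,u_iu_k\bar v_j\bar v_l.
\end{align*}
We write $f^\sharp=f(u,\bar v)-\frac12f(u,\bar u)-\frac12f(v,\bar v)$, and we let $\xi$ be the tangent vector $u_j\pa_j+\bar v_j\dbar_j$ at $z_0$.

\begin{theorem}[\cite{LS}]\label{main}
For $1\le r\le4$, in a K-system of order at least $r+2$ (possibly infinite), $b_r$ is given by
\begin{align*}
b_1&=0,\\
b_2&=\tfrac12\rho+\tfrac14\sS^\sharp,\\
b_3&=\tfrac12\nabla\rho(\xi)+\tfrac1{12}\sL^\sharp,\\
b_4&=\tfrac13\Delta\rho+\tfrac1{24}\big(|R|^2-4|\Ric|^2\big)+\tfrac14\nabla^2\rho(\xi,\xi)
+\tfrac1{36}\sK_1^\sharp+\tfrac1{48}\sK_2^\sharp+\tfrac18\big(\rho+\tfrac12\sS^\sharp\big)^2 .
\end{align*}
\end{theorem}

We begin by setting up equation \eqref{master}. Let the K-system be holomorphic, and put $\ep=N^{-1/2}$. Under the dilation $z\mapsto\ep z$, the measure $(N/\pi)^me^{-N\phi}\omega^m/m!$ pulls back to $W\,d\gamma$, where $d\gamma$ is $\pi^{-m}e^{-|z|^2}$ times Lebesgue measure and
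\[
W=\exp\big(|z|^2-\ep^{-2}\phi(\ep z)\big)\,\det g(\ep z).
\]
Let $\ell_r$ be the term of degree $r$ in the Taylor series of $\log\det g$. The Taylor series of $W$ in $\ep$, which we also denote by $W$ in formal identities, is
\begin{equation}\label{W}
1+\sum_{r\ge2}\ep^rW_r=e^{-V},\qquad V=\sum_{r\ge2}\ep^rV_r,\qquad V_r=\psi_{r+2}-\ell_r .
\end{equation}
For a polynomial $p$ in the independent variables $z,\bar z,\bar v$, define
\[
Tp=(e^\Delta p)\big|_{\bar z=\bar v}.
\]
The exponential here is a finite sum, and $Tp=p$ if $p$ does not involve $\bar z$. Hence the equation $T(cW)=1$ has a unique solution $c=\sum\ep^rc_r(z,\bar v)$ with polynomial coefficients, namely
\begin{equation}\label{rec}
c_0=1,\qquad c_1=0,\qquad c_r=-\sum_{j=2}^rT(W_j\,c_{r-j}).
\end{equation}
The reason for introducing $T$ is the following lemma.

\begin{lem}\label{div}
If $Tp=0$, then there are polynomials $q_j$ in $z,\bar z,\bar v$ such that
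\[
p\,e^{z\cdot\bar v-|z|^2}=\sum_j\pa_j\big(q_j\,e^{z\cdot\bar v-|z|^2}\big).
\]
\end{lem}

\begin{proof}
Since $e^\Delta p$ vanishes for $\bar z=\bar v$, it equals $\sum(\bar v_j-\bar z_j)h_j$ for some polynomials $h_j$. From $[\Delta,\bar z_j]=\pa_j$ we get $e^{-\Delta}\bar z_j=(\bar z_j-\pa_j)e^{-\Delta}$. Thus $p=\sum(\pa_j+\bar v_j-\bar z_j)q_j$ with $q_j=e^{-\Delta}h_j$, which is the assertion.
\end{proof}

The next lemma contains all of the analysis.

\begin{lem}\label{kernel}
Let $k\ge1$, $a>0$, and $c^{[k]}=\sum_{r\le k}\ep^rc_r$. Then, uniformly for $|u|,|v|\le a$,
\[
(\pi/N)^mB_N(\ep u,\ep v)=e^{u\cdot\bar v}\,c^{[k]}(u,\bar v)+O(\ep^{k+1}).
\]
\end{lem}

\begin{proof}
We take $N$ large and $|v|\le a$. Constants do not depend on $N$ or $v$.

Let $\B=\{|z|\le3\ep^{-1/2}\}$. As $\phi-|z|^2$ vanishes to fourth order, the function $\ep^{-2}\phi(\ep z)-|z|^2$ is a finite sum of terms $\ep^2\mu(z)h(\ep z)$, with $\mu$ a quartic monomial and $h$ smooth. So it is bounded on $\B$, and its $\ep$-derivatives are bounded there by polynomials in $|z|$. Taylor's formula in $\ep$ therefore gives
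\begin{equation}\label{West}
C^{-1}\le W\le C,\qquad \Big|W-1-\sum_{r=2}^k\ep^rW_r\Big|\le C\ep^{k+1}(1+|z|)^C\qquad\text{on }\B.
\end{equation}

Multiply the inner product on sections of $L^N$ by $(N/\pi)^m$. For a section $s$ equal to $f\e_L^N$ near $z_0$, write $\tilde s(z)=f(\ep z)$. By \eqref{West}, $\int_\B|\tilde s|^2d\gamma\le C\|s\|^2$. The sub-mean value inequality then shows that
\begin{equation}\label{sup}
\sup_{|z|\le a}|\tilde s|\le C\|s\|\qquad\text{if $\tilde s$ is holomorphic for }|z|<a+1.
\end{equation}
Let $K_v\in H^0(M,L^N)$ be the section such that $\langle s,K_v\rangle=\tilde s(v)$ for all holomorphic $s$. Then $\wt K_v(u)=(\pi/N)^mB_N(\ep u,\ep v)$.

Fix a smooth function $\chi_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi(z)=\chi_0(\ep^{1/2}|z-v|)$ and $\kappa(z)=e^{z\cdot\bar v}$. Then $\chi$ is supported in $\B$ and equals $1$ for $|z|<a+1$. Since $|\kappa|^2e^{-|z|^2}=e^{|v|^2-|z-v|^2}$, any function $q$ of fixed polynomial growth satisfies
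\begin{equation}\label{tail}
\|q\kappa\|_{L^2(\gamma)}=O(1),\qquad \|q\kappa\,d\chi\|_{L^2(\gamma)}=O(\ep^\infty).
\end{equation}
Define a smooth section $\sigma$, supported near $z_0$, by $\tilde\sigma=\chi\kappa\,c^{[k]}$. By \eqref{tail}, $\|\dbar\sigma\|=O(\ep^\infty)$, so $\|\sigma-P_N\sigma\|=O(\ep^\infty)$ by \eqref{horm}.

Now let $s$ be holomorphic with $\|s\|\le1$. Write the formal product $cW$ as $1+\sum_{r\ge2}\ep^rp_r$, so that $Tp_r=0$. By \eqref{West}, \eqref{tail} and the Cauchy--Schwarz inequality,
\[
\langle\sigma,s\rangle=\int\chi\kappa\,c^{[k]}\,\overline{\tilde s}\,W\,d\gamma
=\int\chi\kappa\,\overline{\tilde s}\,d\gamma+\sum_{r=2}^k\ep^r\int\chi\kappa\,p_r\,\overline{\tilde s}\,d\gamma+O(\ep^{k+1}).
\]
We apply Lemma \ref{div} to $p_r$ and integrate by parts. Since $\pa_j\overline{\tilde s}=0$, the $r$-th integral becomes $-\sum_j\int(\pa_j\chi)\,\kappa\,q_j\,\overline{\tilde s}\,d\gamma$, which is $O(\ep^\infty)$ by \eqref{tail}. In the first integral we put $z=v+w$. The mean value property for antiholomorphic functions and \eqref{sup} give
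\[
\int\chi_0(\ep^{1/2}|w|)\,e^{-v\cdot\bar w}\,\overline{\tilde s(v+w)}\,d\gamma(w)
=\overline{\tilde s(v)}\int\chi_0(\ep^{1/2}|w|)\,d\gamma(w)=\langle K_v,s\rangle+O(\ep^\infty).
\]
Thus $\langle\sigma-K_v,s\rangle=O(\ep^{k+1})$ uniformly in $s$, that is, $\|P_N\sigma-K_v\|=O(\ep^{k+1})$. It follows that $\|\sigma-K_v\|=O(\ep^{k+1})$, and \eqref{sup} applied to $\sigma-K_v$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{near}]
Suppose first that the K-system is holomorphic. The error in Lemma \ref{kernel} is holomorphic in $(u,\bar v)$, so by Cauchy's estimates its derivatives are also $O(\ep^{k+1})$. The function $N\phi(\ep u)$ is smooth in $(\ep,u)$, with Taylor series $|u|^2+\sum\ep^r\psi_{r+2}(u,\bar u)$. Substituting in \eqref{Pi}, we obtain the theorem, with
\begin{equation}\label{b}
1+\sum_{r\ge1}\ep^rb_r=c(u,\bar v)\,\exp\Big(-\frac12\sum_{r\ge2}\ep^r\big[\psi_{r+2}(u,\bar u)+\psi_{r+2}(v,\bar v)\big]\Big).
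\end{equation}

For a smooth K-system of infinite order, fix $n\ge3$. Relative to any holomorphic chart and frame, the Taylor series of $z$ and $\e_L$ are holomorphic. Truncating them gives holomorphic $z'=z+O(|z|^{n+1})$ and $\e_L'=(1+O(|z|^{n+1}))\e_L$, which form a K-system of order $n$. The point of the circle bundle with coordinates $(\ep u,\theta/N)$ has new coordinates $(\ep u',\theta'/N)$, where $u'-u=O(\ep^n)$ and $\theta'-\theta=O(\ep^{n-1})$, together with all $u$-derivatives on bounded sets. So the expansion with $k=n-2$ carries over from $(z',\e_L')$ to $(z,\e_L)$, with the same coefficients. Since $n$ is arbitrary, the theorem follows.
\end{proof}

The last argument also reduces Theorems \ref{homog} and \ref{main} to holomorphic K-systems, and from now on we consider only these. Let $\rho_d$ be the term of degree $d$ in the Taylor series of $\rho$, and write $\log c=\sum_{r\ge2}\ep^r\beta_r(z,\bar v)$.

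\begin{lem}\label{beta}
In a K-system of order at least $4$, with all polynomials evaluated at $(z,\bar v)$ and all constants at $z_0$,
\begin{gather*}
\beta_2=\psi_4+\tfrac12\rho_0,\qquad \beta_3=\psi_5+\tfrac12\rho_1,\\
\beta_4=\psi_6+\tfrac12\rho_2+\tfrac13\Delta\rho+\tfrac1{24}|R|^2-\tfrac16|\Ric|^2 .
\end{gather*}
\end{lem}

\begin{proof}
Put $X_r=\beta_r-V_r$. The coefficients of $\ep^2,\ep^3,\ep^4$ in the equation $T\exp(\sum\ep^rX_r)=1$ give
\begin{equation}\label{cum}
\beta_2=TV_2,\qquad\beta_3=TV_3,\qquad\beta_4=TV_4-\tfrac12T(X_2^2).
\end{equation}

Let $F=\psi_4$, with subscripts denoting partial derivatives. It has bidegree $(2,2)$, and \eqref{curv} gives $F_{ik\bar j\bar l}=-R_{i\bar jk\bar l}(z_0)$ and $\Delta F_{i\bar j}=-\Ric_{i\bar j}(z_0)$. Hence the three contractions
\[
A=F_{i\bar j}F_{j\bar i},\qquad G=F_{ik\bar j}F_{j\bar i\bar k},\qquad H=\Ric_{i\bar j}(z_0)F_{j\bar i}
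\]
satisfy
\begin{equation}\label{AGH}
\Delta A=2G-2H,\qquad\Delta G=|R|^2,\qquad\Delta H=-|\Ric|^2 .
\end{equation}
Expanding $\log\det g=\operatorname{tr}\log g$, we find $\ell_2=\Delta\psi_4$, $\ell_3=\Delta\psi_5$ and $\ell_4=\Delta\psi_6-\frac12A$. Since $\rho=-g^{i\bar j}\pa_i\dbar_j\log\det g$ and $g^{i\bar j}=\delta_{ij}-F_{j\bar i}+O(|z|^3)$, it follows that
\begin{equation}\label{rho}
\begin{gathered}
\rho_0=-\Delta^2\psi_4,\qquad\rho_1=-\Delta^2\psi_5,\qquad
\rho_2=-\Delta\ell_4-H=-\Delta^2\psi_6+G-2H,\\
\Delta\rho(z_0)=\Delta\rho_2=-\Delta^3\psi_6+|R|^2+2|\Ric|^2 .
\end{gathered}
\end{equation}
Moreover $V_2=(1-\Delta)\psi_4$, $V_3=(1-\Delta)\psi_5$ and $V_4=(1-\Delta)\psi_6+\frac12A$. On polynomials of degree at most $6$,
\[
e^\Delta(1-\Delta)=1-\tfrac12\Delta^2-\tfrac13\Delta^3 .
\]
The formulas for $\beta_2$ and $\beta_3$ now follow from \eqref{cum} and \eqref{rho}.

For $\beta_4$ we need $T(X_2^2)$. By the Leibniz rule, $\Delta$ acts on a product as $\Delta'+\Delta''+\pa'\cdot\dbar''+\dbar'\cdot\pa''$, where the primes indicate the two factors. Exponentiating gives Wick's formula
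\[
e^\Delta(p^2)=\sum_{J,K}\frac1{J!\,K!}\,\big(\pa^J\dbar^Ke^\Delta p\big)\big(\pa^K\dbar^Je^\Delta p\big).
\]
For $p=X_2$ we have $e^\Delta p=F(z,\bar v)-F(z,\bar z)$, which vanishes at $\bar z=\bar v$ together with all its $z$-derivatives. So only the terms with $1\le|J|,|K|\le2$ survive, and
\[
T(X_2^2)=A+G+\tfrac14|R|^2 .
\]
By \eqref{AGH}, $e^\Delta A=A+2G-2H+|R|^2+|\Ric|^2$. Therefore
\[
\beta_4=\psi_6-\tfrac12\Delta^2\psi_6-\tfrac13\Delta^3\psi_6+\tfrac12G-H+\tfrac38|R|^2+\tfrac12|\Ric|^2,
\]
and eliminating $\Delta^2\psi_6$ and $\Delta^3\psi_6$ by \eqref{rho} gives the stated formula.
\end{proof}

It remains to express $\psi_4,\psi_5,\psi_6$ in terms of the curvature. This calculation is standard (compare \cite{LS} and \cite[\S2]{Xu}).

\begin{lem}\label{psi}
In a K-system of order at least $4$, $5$, $6$ respectively,
\[
\psi_4=\tfrac14\sS,\qquad\psi_5=\tfrac1{12}\sL,\qquad\psi_6=\tfrac1{36}\sK_1+\tfrac1{48}\sK_2 .
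\]
\end{lem}

\begin{proof}
We have $F_{ik\bar p}=-R_{i\bar pk\bar t}(z_0)\,\bar z_t$ and $F_{p\bar j\bar l}=-R_{p\bar js\bar l}(z_0)\,z_s$. By \eqref{curv},
\[
\Gamma_{ik}^p=F_{ik\bar p}+O(|z|^2),\qquad
R_{i\bar jk\bar l}=-\phi_{ik\bar j\bar l}+F_{ik\bar p}F_{p\bar j\bar l}+O(|z|^3).
\]
Insert these in $R_{i\bar jk\bar l,s}=\pa_sR_{i\bar jk\bar l}-\Gamma^p_{is}R_{p\bar jk\bar l}-\Gamma^p_{ks}R_{i\bar jp\bar l}$, and evaluate this identity and its first derivatives at $z_0$. We obtain, at $z_0$,
\begin{gather*}
\phi_{ik\bar j\bar l}=-R_{i\bar jk\bar l},\qquad
\phi_{iks\bar j\bar l}=-R_{i\bar jk\bar l,s},\qquad
\phi_{ikst\bar j\bar l}=-R_{i\bar jk\bar l,st},\\
\phi_{iks\bar j\bar l\bar t}=-R_{i\bar jk\bar l,s\bar t}+R_{i\bar pk\bar t}R_{p\bar js\bar l}+R_{i\bar ps\bar t}R_{p\bar jk\bar l}+R_{k\bar ps\bar t}R_{i\bar jp\bar l}.
\end{gather*}
These and their conjugates are all the derivatives that Definition \ref{Kdef} allows to be nonzero. In Taylor's formula the terms of bidegree $(p,q)$ carry the factor $1/(p!\,q!)$, and the lemma follows.
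\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{b},
\[
1+\sum_{r\ge1}\ep^rb_r=\exp\sum_{r\ge2}\ep^r\Big[\psi_{r+2}^\sharp+(\beta_r-\psi_{r+2})(u,\bar v)\Big].
\]
Thus $b_1=0$, and the brackets for $r=2,3,4$ are $b_2$, $b_3$ and $b_4-\frac12b_2^2$. Since the Christoffel symbols vanish at $z_0$, we have $\rho_1(u,\bar v)=\nabla\rho(\xi)$ and $\rho_2(u,\bar v)=\frac12\nabla^2\rho(\xi,\xi)$. Lemmas \ref{beta} and \ref{psi} now give the formulas, each under the stated condition on the order.
\end{proof}

\noindent{\it Example:\/} For the hyperplane bundle on $\C\mathbb P^1$ with $\phi=\log(1+|z|^2)$, we have $\rho=2$, $|R|^2=|\Ric|^2=4$ and $(\pi/N)B_N(\ep u,\ep v)=(1+\ep^2)(1+\ep^2u\bar v)^N$. Taking logarithms gives $\beta_2=1-\frac12(u\bar v)^2$ and $\beta_4=-\frac12+\frac13(u\bar v)^3$, in agreement with Lemma \ref{beta}.

\section{Homogeneity of the coefficients}

Formulas \eqref{W}, \eqref{rec} and \eqref{b} express $b_r$ through the Taylor coefficients of $\phi$. These are related to the curvature by a triangular system, as in \cite[\S2]{Xu}.

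\begin{lem}\label{tri}
In a K-system of order $n$, let $4\le d\le n$. Then each coefficient of $\psi_d$ is a universal polynomial over $\Q$ in the components $R_{i\bar jk\bar l,I\bar J}(z_0)$, homogeneous of weight $d/2-1$.
\end{lem}

\begin{proof}
For strings of indices $I,J$ of total length $d-4$, the sum $R_{i\bar jk\bar l,I\bar J}+\phi_{ik\bar j\bar lI\bar J}$ is an integer combination of products of the following kind: entries of $g^{-1}$, times at least two derivatives of entries of $g$, whose orders are positive and add up to $d-2$. Indeed, this is \eqref{curv} when $d=4$, and the form is preserved, with $d$ raised by one, under differentiation and under multiplication by a Christoffel symbol.

At $z_0$ the matrix $g$ is the identity and its first derivatives vanish. A derivative of $g$ of order $e$, where $2\le e<d-2$, is a derivative of $\phi$ of order $e+2<d$, and so has weight $e/2$ by induction. Hence $\phi_{ik\bar j\bar lI\bar J}(z_0)$ has weight $(d-2)/2$. The other derivatives of $\phi$ of order $d$ vanish at $z_0$ by Definition \ref{Kdef}.
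\end{proof}

\begin{proof}[Proof of Theorem \ref{homog}]
Regard the coefficients of $\psi_d$ as indeterminates of weight $d/2-1$. Consider series $\sum\ep^rp_r$ in which $p_r$ is a polynomial over $\Q$ in these indeterminates and in the variables $z,\bar z,u,\bar u,v,\bar v$. Call such a series \emph{admissible} if each $p_r$ has weight $r/2$ and, in the variables, has the parity of $r$ and degree at most $2r$.

The admissible series form an algebra $\mathcal A$. It is stable under $\Delta$, under $T$, under substitution of one variable for another, and under the exponential of a series without constant term. It contains $\ep^r\psi_{r+2}$ and $\ep^r\pa_i\dbar_j\psi_{r+2}$ for $r\ge2$, and hence $\ep^r\ell_r$. By \eqref{W}, \eqref{rec} and \eqref{b} in turn, it contains $W$, $c$ and $1+\sum\ep^rb_r$. In particular $b_r$ involves only $\psi_4,\dots,\psi_{r+2}$. With Lemma \ref{tri}, this proves everything except that the upper bounds $2r$ and $2r-1$ for the degree are attained.

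To find the terms of top degree, we work modulo the ideal $\mathcal I\subset\mathcal A$ of series with $\deg p_r\le2r-2$ for all $r$. Since $\Delta\mathcal A\subset\mathcal I$, the operator $T$ reduces to the substitution $\bar z=\bar v$. Also $V\equiv\ep^2\psi_4+\ep^3\psi_5$. So $T(cW)=1$ gives $c\equiv\exp(\ep^2\psi_4+\ep^3\psi_5)(z,\bar v)$. As $(\ep^3\psi_5^\sharp)^2\in\mathcal I$, formula \eqref{b} becomes
\[
1+\sum_{r\ge1}\ep^rb_r\equiv\big(1+\ep^3\psi_5^\sharp\big)\exp\big(\ep^2\psi_4^\sharp\big).
\]
By Lemma \ref{psi}, the part of $b_{2s}$ of degree $4s$ and the part of $b_{2s+1}$ of degree $4s+1$ are therefore
\[
\frac{(\sS^\sharp)^s}{4^s\,s!}\qquad\text{and}\qquad\frac{\sL^\sharp\,(\sS^\sharp)^{s-1}}{3\cdot4^s\,(s-1)!}\qquad(s\ge1).
\]
Neither is the zero polynomial, as one sees by setting $v=0$.
\end{proof}

\end{document}
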